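\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Asymptotic stability for the fourth-order NLS equation]{The fourth-order dispersive nonlinear Schr\"odinger equation: Asymptotic stability of standing waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

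\begin{abstract}
We study the one-dimensional cubic Schr\"odinger equation with mixed second- and fourth-order dispersion. Its explicit standing wave, known to be orbitally stable, is shown to be asymptotically stable in the energy space: every solution starting near it converges, locally in space and up to symmetries, to a solitary wave. No symmetry or decay is required of the perturbation. The same holds for the standing waves of small frequency. The main step is a proof, without numerical input, that the linearized operator has no internal mode, no threshold resonance and no embedded eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time dynamics of the cubic fourth-order Schr\"odinger equation with mixed dispersion
\begin{equation}\label{nls}
iu_t+u_{xx}-u_{xxxx}+|u|^2u=0,
\end{equation}
for a complex function $u$ of $(x,t)\in\R^2$. The model goes back to Karpman and Shagalov \cite{kar,ks}, who asked how higher-order dispersion affects self-focusing in a Kerr medium. It also describes pulses in waveguides with quartic dispersion \cite{tam}. It has neither scaling nor Galilean invariance. For well-posedness, blow-up and ground states of \eqref{nls} and its higher-dimensional versions, see \cite{bcdn,bl,fip,kr,pa}.

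A standing wave is a solution $u=e^{i\alpha t}\phi(x)$ with $\phi$ real and decaying, so that
\begin{equation}\label{soleq}
\phi''''-\phi''+\alpha\phi-\phi^3=0.
\end{equation}
For $\alpha=4/25$ there is the explicit solution
\begin{equation}\label{solitary}
\phi(x)=\sqrt{\frac3{10}}\,\sech^2\Big(\frac{x}{\sqrt{20}}\Big).
\end{equation}
Natali and Pastor \cite{np} proved that this wave is orbitally stable in $H^2$. Later work treats the orbital stability of other standing waves \cite{bcdn,bmn} and the spectral instability of multi-pulses \cite{pac}.

Orbital stability says that a perturbation remains small, but not what becomes of it. We prove that it is radiated away. Roughly speaking, if $u(0)$ is close to \eqref{solitary} in $H^2$, then there are a phase $\gamma(t)$, a position $X(t)$ and the profile $\phi_{\omega_+,c_+}$ of a nearby solitary wave such that
\[
e^{-i\gamma(t)}u(\cdot+X(t),t)\longrightarrow\phi_{\omega_+,c_+}\qquad\text{as } t\to\infty,
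\]
uniformly on compact sets. The same is true for the standing waves of small frequency $\alpha$. The precise statement is Theorem \ref{main}. As far as we know, no asymptotic stability result was available for a solitary wave of \eqref{nls}.

For second-order equations the subject began with \cite{bp,sw}. The one-dimensional cubic case is delicate, because the nonlinearity is long range and there are arbitrarily small solitons. The integrable equation was treated in \cite{cp,ll}. Collot and Germain \cite{cg} handled localized perturbations for general nonlinearities, under spectral hypotheses. In the energy space, local convergence was proved by Martel \cite{ma1,ma2} for cubic-quintic equations, and by Cuccagna and Maeda \cite{cm} for powers close to the cubic one. Where the spectral hypotheses are verified in these works, one uses factorization identities for second-order operators (see \cite{cgnt}) or closeness to the integrable equation. Neither is at hand for \eqref{solitary}: the wave is not small, and its eigenvalue problem is a system of order eight.

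Our main task is therefore spectral. Albert \cite{al} used Gegenbauer polynomials to diagonalize the two self-adjoint operators that govern orbital stability. We need instead the spectrum of the linearized flow, which these polynomials do not diagonalize. We exclude internal modes and threshold resonances by a weighted Poincar\'e inequality. We exclude embedded eigenvalues by a commutator identity with an exponentially growing weight. Such weights are classical \cite{fh}, and commutator arguments for linearized Schr\"odinger equations have been carried out by computer in \cite{as}. Here the weight can be chosen so that everything reduces to the sign of a few explicit polynomials. For small $\alpha$ we show that the threshold resonance of the integrable equation disappears, by a first-order computation of the kind made in \cite{pka}.

The nonlinear argument follows the scheme of \cite{cm}, which combines the large-scale virial estimate of Kowalczyk, Martel and Mu\~noz \cite{kmm1,kmm2} with a smoothing estimate for a truncation of the solution. The missing Galilean invariance is replaced by a frequency shift that depends on the velocity and on the scale of the weight.

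We do not obtain a rate of convergence or a description of the radiation on the whole line. For other frequencies our result is conditional on the spectral properties of Definition \ref{adm}. These are not expected to hold for all $\alpha$, since computations in \cite{tam} find an internal mode when the dispersion is purely quartic.

Section \ref{not} fixes the notation and collects preliminary facts. Section \ref{spec} contains the spectral analysis. Asymptotic stability is proved in Section \ref{sta}.

\section{Notation and Preliminaries}\label{not}

We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\la u,v\ra=\Re\int u\bar v$, and $D=\partial_x^4-\partial_x^2$. The Fourier transform is unitary. Throughout, $0<\alpha<1/4$, $\phi\in H^2$ is a nonzero real even solution of \eqref{soleq}, and $V=\phi^2$. The symbol $\xi^4+\xi^2+\alpha$ has no zero in the strip $|\Im\xi|\le\sqrt\alpha$. Hence $D+\alpha$ is an isomorphism from $W^{m+4}$ onto $W^m$, where
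\[
W^m=\{u:\ \cosh(\sqrt\alpha\,x)u\in H^m\},
\]
and the usual bootstrap gives $\phi\in W^m$ for all $m$. We set $\rho(x)=\sech(\sqrt\alpha\,x/4)$, so that functions in $W^1$ are $O(\rho^4)$.

Linearizing \eqref{nls} at $e^{i\alpha t}\phi$ gives $i\eta_t=\LL\eta$, where
\[
\LL\eta=\LL_1\Re\eta+i\LL_2\Im\eta,\qquad \LL_1=D+\alpha-3V,\qquad \LL_2=D+\alpha-V .
\]
Solutions of the form $\eta=ae^{-i\lambda t}+\bar be^{i\lambda t}$, with $\lambda$ real, are given by
\begin{equation}\label{sys}
(D+\alpha-\lambda)a=V(2a+b),\qquad (D+\alpha+\lambda)b=V(a+2b).
\end{equation}
In terms of $f=a+b$ and $g=a-b$, this system reads
\begin{equation}\label{sysfg}
\LL_1f=\lambda g,\qquad \LL_2g=\lambda f .
\end{equation}
Let $\EE=\{(a,b):\ a\in L^\infty,\ a'\in H^1,\ b\in H^2\}$. If $\lambda\ne\alpha$ and $(a,b)\in\EE$ solves \eqref{sys}, the equations show that $a,b\in H^4$. If $\lambda=\alpha$, the class $\EE$ also allows threshold resonances.

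\begin{definition}\label{adm}
The wave $\phi$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(S1)] $\LL_2\ge0$ and $\ker\LL_2=\operatorname{span}\{\phi\}$. The operator $\LL_1$ has exactly one negative eigenvalue, which is simple, and $\ker\LL_1=\operatorname{span}\{\phi'\}$. The even solution $\chi_1$ of $\LL_1\chi_1=\phi$ satisfies $\la\chi_1,\phi\ra<0$.
\item[(S2)] For every $\lambda>0$, system \eqref{sys} has no nonzero solution in $\EE$.
\end{itemize}
\end{definition}

Under (S1) we also let $\chi_2$ be the odd solution of $\LL_2\chi_2=\phi'$. Then $\la\chi_2,\phi'\ra>0$, and $\chi_1,\chi_2\in W^4$. In checking (S2) it suffices to consider real solutions that are even or odd.

\subsection{Two elementary tools}
We shall often use the variables
\[
s=\sech x,\qquad z=\tanh x,\qquad y=1-z^2=s^2,\qquad dz=y\,dx .
\]
Integrals in $z$ are over $(-1,1)$. The integrals of $s^2,s^4,s^6,s^8$ over $\R$ are $2,\frac43,\frac{16}{15},\frac{32}{35}$. Expansion in Legendre and Gegenbauer polynomials gives
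\begin{align}
\int y\,U_z^2\,dz&\ge n(n+1)\int U^2\,dz,\label{leg}\\
\int y^2U_z^2\,dz&\ge n(n+3)\int y\,U^2\,dz,\label{geg}
\end{align}
whenever $U$ is orthogonal to all polynomials of degree less than $n$, in $L^2(dz)$ and in $L^2(y\,dz)$ respectively.

\begin{lemma}\label{ode}
Let $\Im k\ge0$, $a\in H^1$ and $\Psi:=-a''-k^2a\in L^1$. Then
\begin{equation}\label{rep}
(a'\mp ika)(x)=\pm\int_{\pm(x'-x)>0}e^{ik|x-x'|}\Psi(x')\,dx'.
\end{equation}
In particular $\|a'\|_{\infty}+|k|\|a\|_\infty\le2\|\Psi\|_{L^1}$. If $k$ is real, then
\begin{equation}\label{tail}
|a'(x)|+|ka(x)|\le2\int_{|x'|\ge|x|}|\Psi(x')|\,dx'.
\end{equation}
\end{lemma}
\begin{proof}
Integrate $\big(e^{\pm ikx}(a'\mp ika)\big)'=-e^{\pm ikx}\Psi$ from $\pm\infty$. For real $k$, use \eqref{rep} with both $k$ and $-k$.
\end{proof}

\subsection{Well-posedness, solitary waves and orbital stability}
Equation \eqref{nls} is globally well-posed in $H^2$, with continuous dependence on the data on bounded time intervals \cite{pa}. Since $H^4$ is an algebra with tame product estimates, $H^4$ regularity persists.

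A solitary wave $e^{i\omega t}\phi_p(x-ct)$, with $p=(\omega,c)$, solves \eqref{nls} when
\begin{equation}\label{trav}
D\phi_p+\omega\phi_p+ic\phi_p'-|\phi_p|^2\phi_p=0 .
\end{equation}

\begin{lemma}\label{family}
Assume {\rm (S1)}. Near $p_0=(\alpha,0)$ there is a smooth map $p\mapsto\phi_p\in W^4$ of solutions of \eqref{trav} with $\phi_{p_0}=\phi$. At $p_0$ we have $\partial_\omega\phi_p=-\chi_1$ and $\partial_c\phi_p=-i\chi_2$.
\end{lemma}
\begin{proof}
Work with functions whose real part is even and whose imaginary part is odd. Equation \eqref{trav} respects this class. On it, $\LL:W^4\to W^0$ is an injective compact perturbation of $D+\alpha$, hence an isomorphism. Apply the implicit function theorem and differentiate \eqref{trav}.
\end{proof}

The next result is the criterion of Grillakis, Shatah and Strauss \cite{gss}. For the wave \eqref{solitary} it is the main theorem of \cite{np}.

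\begin{theorem}\label{orb}
Assume {\rm (S1)}. For every $\ve>0$ there is $\delta>0$ such that $\|u(0)-\phi\|_{H^2}<\delta$ implies
\[
\sup_{t\ge0}\ \inf_{\gamma,X\in\R}\|u(t)-e^{i\gamma}\phi(\cdot-X)\|_{H^2}<\ve .
\]
\end{theorem}

\section{Spectral Analysis}\label{spec}

In this section we prove that \eqref{solitary} and the waves of small frequency are admissible. All functions are real unless stated otherwise.

\subsection{A criterion for the spectral gap}
On $\EE$ consider the quadratic form
\[
\QQ(a,b)=\int\Big(a''^2+a'^2+b''^2+b'^2+2\alpha b^2-2V(a^2+ab+b^2)\Big)dx .
\]

\begin{lemma}\label{gap}
Assume {\rm (S1)}. Suppose that $\QQ$ is positive definite on a subspace of codimension one of the even pairs in $\EE$, and likewise for the odd pairs. Then \eqref{sys} has no nonzero solution in $\EE$ for $0<\lambda\le\alpha$.
\end{lemma}
\begin{proof}
Let $Z=(a,b)$ be a nonzero even or odd solution. Let $Z_0$ be $(\phi,-\phi)$ in the even case and $(\phi',\phi')$ in the odd case. Then $Z_0$ solves \eqref{sys} with $\lambda=0$, and it is independent of $Z$. Write $J(Z,\tilde Z)=\int(a\tilde a-b\tilde b)$. For the bilinear form associated with $\QQ$ we have $\QQ(Z_0,\cdot)=-\alpha J(Z_0,\cdot)$, so $\QQ(Z_0)=0$.

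If $\lambda=\alpha$, then $\QQ(Z,\cdot)=0$. If $\lambda<\alpha$, then $\QQ(Z,\cdot)=(\lambda-\alpha)J(Z,\cdot)$. Comparing the two formulas for $\QQ(Z,Z_0)$ shows that this number is zero. Moreover $\lambda J(Z,Z)=\lambda\la f,g\ra=\la\LL_2g,g\ra\ge0$, so $\QQ(Z)\le0$.

In both cases $\QQ\le0$ on the plane spanned by $Z$ and $Z_0$. This contradicts the hypothesis.
\end{proof}

\subsection{The explicit wave: the kernel and the gap}\label{expl}
Here and in the next subsection $\phi$ is the wave \eqref{solitary}. We take $x/\sqrt{20}$ as the new variable and multiply all operators by $400$. Keeping the same letters, we then have
\[
D=\partial_x^4-20\partial_x^2,\qquad \alpha=64,\qquad V=120s^4,
\]
and $\phi$ is a multiple of $s^2$. The terms $a'^2+b'^2$ in $\QQ$ acquire a factor $20$. Put $h=D+64=(16-\partial_x^2)(4-\partial_x^2)$. A direct computation gives $h(s^2U(z))=s^6PU$, where
\begin{equation}\label{P}
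\begin{split}
P&=(-y\partial_z^2+10z\partial_z+20)(-y\partial_z^2+6z\partial_z+6)\\
&=y^2\partial_z^4-20zy\,\partial_z^3+(120z^2-40)\partial_z^2+240z\,\partial_z+120 .
\end{split}
\end{equation}
The operator $P$ is symmetric in $L^2(y^3dz)$ and preserves the degree of polynomials. Its eigenfunctions are therefore the Gegenbauer polynomials $C_n^{7/2}$. Thus, as in \cite{al}, the problem $hu=\mu s^4u$ has the complete system of eigenfunctions $u_n=s^2C_n^{7/2}(z)$, with
\begin{equation}\label{mu}
\mu_n=(n+2)(n+3)(n+4)(n+5)=120,\ 360,\ 840,\dots
\end{equation}

The following fact is in \cite{al,np}, where the sign is obtained by evaluating a series numerically. We include a short proof.

\begin{proposition}\label{S1}
The wave \eqref{solitary} satisfies {\rm (S1)}.
\end{proposition}
\begin{proof}
Since $\LL_2=h-120s^4$ and $\LL_1=h-360s^4$, the statements about kernels and negative eigenvalues follow from \eqref{mu}. Normalize $u_n$ by $\la hu_n,u_n\ra=1$ and put $c_n=\la s^2,u_n\ra$. Then $c_n=0$ for odd $n$, $c_0^2=7/432$, and
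\[
\sum c_n^2=\la h^{-1}s^2,s^2\ra<\frac{\|s^2\|^2}{64}=\frac1{48}.
\]
Hence
\[
\la\LL_1^{-1}s^2,s^2\ra=\sum_{n\ \rm even}\frac{\mu_nc_n^2}{\mu_n-360}<-\frac12\cdot\frac7{432}+\frac74\Big(\frac1{48}-\frac7{432}\Big)=0.\qedhere
\]
\end{proof}

Let $(\cdot,\cdot)_*$ and $\|\cdot\|_*$ refer to $L^2(s^4dx)=L^2(y\,dz)$. Write $[u]=\frac34\int s^4u\,dx$ for the mean of $u$, and $u^\circ=u-[u]$.

\begin{lemma}\label{poinc}
If $u$ is even and bounded and $u'\in H^1$, then
\[
\int(u''^2+20u'^2)\,dx\ge357\,\|u^\circ\|_*^2 .
\]
\end{lemma}
\begin{proof}
Let $q=-u'\in H^1_0(0,\infty)$ and $M(x)=\int_0^xs^4$. Consider on $(0,\infty)$ the symmetric nonnegative kernel
\[
\Gamma(x,x')=M(\min\{x,x'\})-M(x)M(x')/M(\infty).
\]
By Fubini's theorem,
\[
(\Gamma q)(x)=\int_0^xs^4u^\circ,\qquad \int_0^\infty s^4(u^\circ)^2=\int_0^\infty q\,\Gamma q .
\]
For the particular function $u=s^4+s^2$ we have $q=q_*:=2zy(1+2y)>0$ and
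\[
-q_*''+20q_*=zy\,(32+40y+120y^2),\qquad \Gamma q_*=zy\,\frac{13y+5y^2}{35}.
\]
Therefore
\[
-q_*''+20q_*-357\,\Gamma q_*=zy\Big(32-\frac{463}{5}y+69y^2\Big)>0,
\]
because $463^2=214369<220800=100\cdot32\cdot69$. Now use the Schur test, and then the identity $\int(q'^2+q^2q_*''/q_*)=\int q_*^2\,((q/q_*)')^2$. They give
\[
357\int_0^\infty q\,\Gamma q\le357\int_0^\infty q^2\,\frac{\Gamma q_*}{q_*}\le\int_0^\infty q^2\Big(20-\frac{q_*''}{q_*}\Big)\le\int_0^\infty(q'^2+20q^2).\qedhere
\]
\end{proof}

\begin{proposition}\label{nogap}
For $0<\lambda\le64$, system \eqref{sys} has no nonzero solution in $\EE$.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{gap}. First let $(a,b)$ be even, with $2[a]+[b]=0$. Then
\[
\int s^4(a^2+ab+b^2)\,dx=\|a^\circ\|_*^2+(a^\circ,b^\circ)_*+\|b^\circ\|_*^2+[b]^2 .
\]
We have $[b]^2\le\frac{18}{35}\|b\|^2$ by Cauchy--Schwarz, and $\|b^\circ\|_*^2\le\|b\|^2-\frac43[b]^2$. Thus
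\[
7\|b^\circ\|_*^2+240[b]^2\le\Big(7+\frac{692}{3}\cdot\frac{18}{35}\Big)\|b\|^2\le126\|b\|^2 .
\]
Together with Lemma \ref{poinc}, this yields
\[
\QQ(a,b)\ge117\|a^\circ\|_*^2-240(a^\circ,b^\circ)_*+124\|b^\circ\|_*^2+2\|b\|^2 .
\]
Since $117\cdot124>120^2$, the right side is positive unless $b=a^\circ=0$, and then $a=0$.

Next let $(a,b)$ be odd, with $(a,z)_*=0$. By \eqref{geg} with $n=3$,
\[
20\|a'\|^2\ge20\int y^2a_z^2\,dz\ge360\|a\|_*^2 .
\]
By \eqref{mu}, $\la hb,b\ra+64\|b\|^2\ge424\|b\|_*^2$. Hence
\[
\QQ(a,b)\ge120\|a\|_*^2-240(a,b)_*+184\|b\|_*^2,
\]
which is positive definite.
\end{proof}

\subsection{The explicit wave: embedded eigenvalues}

\begin{proposition}\label{noemb}
For $\lambda>64$, system \eqref{sys} has no nonzero solution in $\EE$.
\end{proposition}
\begin{proof}
Let $(a,b)$ be an even or odd solution. Then $a,b\in H^4$, and the right sides of \eqref{sys} are $O(e^{-4|x|})$.

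\smallskip\noindent{\bf Step 1. Decay.}
The symbol of $h-\lambda$ is $(\xi^2-k^2)(\xi^2+20+k^2)$ for some $k>0$. Inverting the second factor, and using $\sqrt{20}>4$, gives $a''+k^2a=O(e^{-4|x|})$. By \eqref{tail}, $a=O(e^{-4|x|})$. The symbol $(\xi^2+10)^2+\lambda-36$ of $h+\lambda$ has no zero in $|\Im\xi|<\sqrt{10}$, so $b=O(e^{-3|x|})$. By the equations, all derivatives of $a$ and $b$ are also $O(e^{-3|x|})$.

Write $f=s^2F(z)$ and $g=s^2G(z)$. For the rest of this proof, primes denote $\partial_z$ and integrals are taken in $dz$. We have $F^{(j)},G^{(j)}=O(y^{1/2-j})$. Consequently all integrals below converge, and all boundary terms are $O(y)$ and vanish.

\smallskip\noindent{\bf Step 2. An identity without $\lambda$.}
System \eqref{sysfg} becomes
\[
y^2(P-360)F=\lambda G,\qquad y^2(P-120)G=\lambda F .
\]
Fix $m\in\R$. Multiply these equations by $zF'+(1-m)F$ and $zG'+mG$ respectively, add, and integrate. The right sides give $\lambda\int(zFG)'=0$. Thus
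\begin{equation}\label{key}
\int y^2(P-360)F\cdot\big(zF'+(1-m)F\big)+I_1(G)+mI_0(G)=0,
\end{equation}
where $I_1(U)=\int y^2(P-120)U\cdot zU'$ and $I_0(U)=\int y^2(P-120)U\cdot U$. Integration by parts using \eqref{P} gives
\begin{align*}
I_1(U)&=\int\tfrac12y^3(3+13z^2)U''^2+y(12+132z^2-128z^4)U'^2,\\
I_0(U)&=\int y^4U''^2+y^2(26-22z^2)U'^2+(-28+120z^2-60z^4)U^2 .
\end{align*}
In particular $I_1\ge0$.

\smallskip\noindent{\bf Step 3. Even solutions.}
Take $m=0$. The first term of \eqref{key} equals $I_1(F)+I_0(F)-\int y(120+360z^2)F^2$, that is,
\[
\int\tfrac12y^3(5+11z^2)F''^2+y(38+84z^2-106z^4)F'^2-(148+120z^2-300z^4)F^2 .
\]
On $[-1,1]$ we have $38+84z^2-106z^4\ge38y$. We also have $148+120z^2-300z^4\le300y$, because $300t^2-420t+152$ has negative discriminant. By \eqref{sysfg}, $\lambda\la f,\phi\ra=\la g,\LL_2\phi\ra=0$, which means $\int yF=0$. So \eqref{geg} applies with $n=2$, and \eqref{key} gives
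\[
0\ge(380-300)\int yF^2 .
\]
Hence $f=0$, and then $g=0$ by \eqref{sysfg}.

\smallskip\noindent{\bf Step 4. Odd solutions.}
Take $m=2$ and write $F=zH$, with $H$ smooth on $(-1,1)$. Then $zF'-F=z^2H'$ and
\[
(P-360)F=zy^2H''''+y(4-24z^2)H'''+z(180z^2-100)H''+(480z^2-80)H'.
\]
After integration by parts, the first term of \eqref{key} becomes
\[
\int\tfrac12z^2y^3(1+15z^2)H''^2+y(1-25z^2+295z^4-255z^6)H'^2 .
\]
This is nonnegative. Indeed, for $0\le t\le\frac12$ we have
\[
1-25t+295t^2-255t^3\ge1-25t+\tfrac{335}2t^2>0,
\]
while on $[\frac12,1]$ the concave function $-25+295t-255t^2$ is positive, being positive at both ends. On the other hand, by \eqref{geg} with $n=1$,
\begin{align*}
I_1(G)+2I_0(G)&\ge\int y(64+36z^2-84z^4)G'^2+(-56+240z^2-120z^4)G^2\\
&\ge64\int y^2G'^2-56\int yG^2\ge200\int yG^2 .
\end{align*}
So \eqref{key} forces $g=0$, and then $f=0$.
\end{proof}

\subsection{Waves of small frequency}

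\begin{proposition}\label{small}
There is $\alpha_0>0$ such that, for $0<\alpha<\alpha_0$, equation \eqref{soleq} has an admissible solution $\phi(x)=\sqrt\alpha\,\varphi_\alpha(\sqrt\alpha\,x)$, where $\varphi_\alpha\to\sqrt2\sech$ in $H^1$ as $\alpha\to0$.
\end{proposition}
\begin{proof}
We take $\sqrt\alpha\,x$ as the new variable and divide all operators by $\alpha$. Then $D+\alpha$ becomes $h_\alpha=\alpha\partial_x^4-\partial_x^2+1$, the threshold is $\lambda=1$, and \eqref{soleq} reads $\varphi=h_\alpha^{-1}\varphi^3$. For $\alpha=0$ we have the solution $\varphi_0=\sqrt2s$.

\smallskip\noindent{\bf Step 1. Existence and (S1).}
This step is standard; compare \cite{bcdn}. Work in the space of even $u$ with $\cosh(x/2)u\in H^1$. There $\|h_\alpha^{-1}-h_0^{-1}\|\le C\alpha$, and $1-6h_0^{-1}s^2$ is invertible. The implicit function theorem gives a solution $\varphi_\alpha=\varphi_0+\alpha\varphi_1+O(\alpha^2)$, where $(h_0-6s^2)\varphi_1=-\varphi_0''''$. Since $s''''=s-20s^3+24s^5$, one finds $\varphi_1=\sqrt2(\frac72s+\frac12xs'-4s^3)$. Hence
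\[
\varphi_\alpha^2=2s^2+\alpha V_1+O(\alpha^2e^{-|x|}),\qquad V_1=14s^2+x(s^2)'-16s^4 .
\]
The operators $\varphi_\alpha h_\alpha^{-1}\varphi_\alpha$ converge in norm on $L^2$ to $\varphi_0h_0^{-1}\varphi_0$, whose eigenvalues $1,\frac13,\frac16,\dots$ are simple. They have the eigenvalues $1$ and $\frac13$, with eigenfunctions $\varphi_\alpha^2$ and $\varphi_\alpha\varphi_\alpha'$. For small $\alpha$ these are therefore simple and are the two largest. Also $\la\chi_1,\varphi_\alpha\ra\to-\frac12\la\varphi_0+x\varphi_0',\varphi_0\ra=-1$. This proves (S1).

\smallskip\noindent{\bf Step 2. The range $0<\lambda\le1$.}
Write $Z=(a,b)$ and $\|Z\|_0^2=\int(a'^2+s^2a^2+b'^2+b^2)$. The form of Lemma \ref{gap} is now
\begin{equation}\label{Qexp}
\QQ(Z)=\QQ_0(Z)+\alpha\int\big(a''^2+b''^2-2V_1(a^2+ab+b^2)\big)+O(\alpha^2)\|Z\|_0^2,
\end{equation}
where $\QQ_0(Z)=\int\big(a'^2+b'^2+2b^2-4s^2(a^2+ab+b^2)\big)$. The form $\QQ_0$ is a compact perturbation of a form equivalent to $\|Z\|_0^2$. So it is coercive on any closed subspace where it is positive definite.

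Let $Z$ be odd with $\int s^2za\,dx=0$. Then $\|a'\|^2\ge12\|sa\|^2$ by \eqref{leg}, and $\|b'\|^2+\|b\|^2\ge6\|sb\|^2$ by the eigenvalues listed in Step 1. Thus $\QQ_0\ge\int s^2(8a^2-4ab+3b^2)$ is positive definite. By \eqref{Qexp}, so is $\QQ$ for small $\alpha$.

For even $Z$, let now $[u]=\frac12\int s^2u\,dx$ and $u^\circ=u-[u]$, and impose $2[a]+[b]=0$. By \eqref{leg} with $n=2$,
\[
\QQ_0(Z)\ge2\|s(a^\circ-b^\circ)\|^2+\big(2\|b\|^2-6[b]^2\big).
\]
The last bracket is nonnegative by Cauchy--Schwarz, and vanishes only if $b$ is a multiple of $s^2$. Hence $\QQ_0\ge0$ on this subspace, and it vanishes exactly on the multiples of the resonance $Z_*=(1-s^2,-s^2)$. At $Z_*$, the coefficient of $\alpha$ in \eqref{Qexp} is
\[
2\int\big((s^2)''\big)^2-2\int V_1(1-3s^2+3s^4)=\frac{128}{21}-\frac{24}{7}=\frac83 .
\]
Write $Z=tZ_*+\tilde Z$, with $\tilde Z$ orthogonal to $Z_*$ for $\|\cdot\|_0$. Since $\|Z''\|^2\ge t^2\|Z_*''\|^2-2t\la Z_*''',\tilde Z'\ra$, we obtain, for some $c_0>0$,
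\[
\QQ(Z)\ge(c_0-C\alpha)\|\tilde Z\|_0^2+\big(\tfrac83\alpha-C\alpha^2\big)t^2-C\alpha|t|\,\|\tilde Z\|_0 .
\]
This is positive definite for small $\alpha$, and Lemma \ref{gap} applies.

\smallskip\noindent{\bf Step 3. The range $\lambda>1$.}
Suppose there are solutions $(a_n,b_n)\in H^4\times H^4$ with $\alpha_n\to0$, $\lambda_n>1$ and $\|a_n\|_\infty+\|b_n\|_\infty=1$. Let $\Phi_n,\tilde\Phi_n=O(e^{-|x|})$ be the two right sides of \eqref{sys}. Define $k_n>0$ by $k_n^2+\alpha_nk_n^4=\lambda_n-1$. Then
\[
-a_n''-k_n^2a_n=(1+\alpha_nk_n^2-\alpha_n\partial_x^2)^{-1}\Phi_n,
\]
and the operator on the right has norm at most $2$ on $L^1(e^{|x|/2}dx)$. Use \eqref{tail} and integrate $a_n'$ from infinity. Then multiply the second equation of \eqref{sys} by $b_n$ and integrate. This gives
\begin{gather*}
|a_n'|+(1+k_n)|a_n|\le Ce^{-|x|/2}\|e^{|x|/2}\Phi_n\|_{L^1},\\
\|b_n'\|^2+\lambda_n\|b_n\|^2\le C\|\tilde\Phi_n\|^2 .
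\end{gather*}
In view of the normalization, $\lambda_n$ is bounded and a subsequence of $(a_n,b_n)$ converges locally uniformly to a nonzero limit. This limit tends to zero at $\pm\infty$ and solves
\[
(h_0-\lambda)a=2s^2(2a+b),\qquad (h_0+\lambda)b=2s^2(a+2b),\qquad\lambda\ge1 .
\]
Since the potential decays exponentially, the solutions of this system that tend to zero at $+\infty$ form a one-dimensional space. It is spanned by Kaup's explicit solution \cite{kaup}
\[
(a,b)=e^{-\mu x}\big(s^2,\,-(\mu+z)^2\big),\qquad\mu=\sqrt{1+\lambda}>1,
\]
which is unbounded at $-\infty$. This is a contradiction.
\end{proof}

\section{Asymptotic stability}\label{sta}

We first specify the notion of stability. The profiles $\phi_p$ are those of Lemma \ref{family}.

\begin{definition}\label{stadef}
The standing wave $e^{i\alpha t}\phi$ is \emph{asymptotically stable in $H^2$} if for every $\ve>0$ there is $\delta>0$ with the following property. If $u$ solves \eqref{nls} and $\|u(0)-\phi\|_{H^2}<\delta$, then there are $p_+=(\omega_+,c_+)$ with $|p_+-p_0|\le\ve$, and real $C^1$ functions $\gamma,X$ on $[0,\infty)$, such that:
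\begin{itemize}
\item[(i)] $\|e^{-i\gamma(t)}u(\cdot+X(t),t)-\phi\|_{H^2}\le\ve$ for all $t\ge0$;
\item[(ii)] $\dot\gamma(t)\to\omega_+$ and $\dot X(t)\to c_+$ as $t\to\infty$;
\item[(iii)] $e^{-i\gamma(t)}u(\cdot+X(t),t)\to\phi_{p_+}$ in $H^r_{\rm loc}(\R)$ as $t\to\infty$, for every $r<2$.
\end{itemize}
\end{definition}

From now on $\phi$ is admissible, functions are complex, and we use the variables of \eqref{nls}. Constants $C$ depend only on $\phi$.

\subsection{Modulation}
Put $\Theta_1=i\phi_p$, $\Theta_2=\phi_p'$, $\Theta_3=\partial_\omega\phi_p$, $\Theta_4=\partial_c\phi_p$, and $\mathcal F(u)=|u|^2u$.

\begin{lemma}\label{mod}
For every small $\ve>0$ there is $\delta>0$ such that, if $\|u(0)-\phi\|_{H^2}<\delta$, then
\[
u(x,t)=e^{i\gamma(t)}\big(\phi_{p(t)}+\eta(t)\big)(x-X(t)),\qquad t\ge0,
\]
with $\gamma$, $X$ and $p=(\omega,c)$ of class $C^1$, and
\begin{gather}
\la i\eta,\Theta_j\ra=0\quad(1\le j\le4),\qquad\|\eta\|_{H^2}+|p-p_0|\le\ve,\label{orth}\\
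|\dot\gamma-\omega|+|\dot X-c|+|\dot p|\le C\|\rho\eta\|^2.\label{modest}
\end{gather}
Moreover,
\begin{equation}\label{eta}
i\eta_t=D\eta+\dot\gamma\eta+i\dot X\eta'-\big(\mathcal F(\phi_p+\eta)-\mathcal F(\phi_p)\big)+\mathcal M,
\end{equation}
where $|\mathcal M|\le C\rho^4\|\rho\eta\|^2$.
\end{lemma}
\begin{proof}
At $p_0$, the only nonzero entries above the diagonal of the antisymmetric matrix $\Omega_{jk}=\la i\Theta_j,\Theta_k\ra$ are $\Omega_{13}=\la\phi,\chi_1\ra$ and $\Omega_{24}=-\la\phi',\chi_2\ra$. So $\Omega$ is invertible. Theorem \ref{orb} and the implicit function theorem give the decomposition and \eqref{orth}. The parameters are $C^1$ because $u\in C^1([0,\infty);H^{-2})$. Substitution in \eqref{nls} gives \eqref{eta} with
\[
\mathcal M=-i\big((\dot\gamma-\omega)\Theta_1-(\dot X-c)\Theta_2+\dot\omega\Theta_3+\dot c\,\Theta_4\big).
\]
Let $\LL_p$ be the linearization of \eqref{trav} at $\phi_p$. It is symmetric, annihilates $\Theta_1$ and $\Theta_2$, and satisfies $\LL_p\Theta_3=i\Theta_1$ and $\LL_p\Theta_4=-i\Theta_2$. Hence $\la\LL_p\eta,\Theta_j\ra=0$ for all $j$. Let $\mathbf m$ be the vector of the four coefficients in $\mathcal M$. Differentiating the orthogonality conditions yields
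\[
|\Omega\mathbf m|\le C\|\rho\eta\|^2+C\ve|\mathbf m|,
\]
and \eqref{modest} follows.
\end{proof}

\subsection{A virial estimate}
Let $A$ be a large number, to be fixed later, and assume $\ve\le A^{-2}$. Fix a smooth even function $\vartheta\ge0$ with $\vartheta(x)=|x|$ for $|x|\ge1$, and set
\[
\zeta=e^{-\vartheta/A},\qquad\psi(x)=\int_0^x\zeta^2,\qquad w=\zeta\eta .
\]
Define the frequency shift $\beta(t)$ by
\begin{equation}\label{beta}
\Lambda(\beta(t))=c(t),\qquad\text{where}\quad\Lambda(\xi)=4\xi^3+(2-4A^{-2})\xi .
\end{equation}
Then $|\beta|\le C\ve\le A^{-1}$ and $|\dot\beta|\le C\|\rho\eta\|^2$. Finally let
\[
\NN=\|(\partial_x-i\beta)w\|_{H^1},\qquad\SSS=\NN+\|\rho\eta\|\le C\ve .
\]
Since $\big||w|'\big|\le|(\partial_x-i\beta)w|$, we have $|w(x)|\le C(1+|x|)^{1/2}\SSS$. For large $A$ we also have $\rho^{1/2}\le C\zeta$, and $|\zeta'|+|\zeta''|\le C\zeta/A$. These facts imply
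\begin{gather}
\|\rho\eta\|_{H^2}\le C\SSS,\qquad\|\rho\eta\|_{L^2(|x|\ge A)}\le CA^{-1/2}\SSS,\label{loc1}\\
A^{-1}\|\eta\|_{L^2(|x|\le2A)}+\|\eta'\|_{H^1(|x|\le2A)}\le C\SSS.\label{loc2}
\end{gather}

\begin{lemma}\label{virial}
If $A$ is large enough, then for all $T>0$,
\[
\int_0^T\SSS^2\,dt\le CA\ve^2+C\int_0^T\|\rho\eta\|^2\,dt .
\]
\end{lemma}
\begin{proof}
By approximation we may assume $u(0)\in H^4$. The operator $\AAA=2\psi(\partial_x-i\beta)+\psi'$ is skew-adjoint. Let $I=\frac12\la i\eta,\AAA\eta\ra$. Then $|I|\le CA\ve^2$ and
\[
\dot I=\la i\eta_t,\AAA\eta\ra-\dot\beta\int\psi|\eta|^2 .
\]
The last term is $O(A\ve^2\|\rho\eta\|^2)$. We insert \eqref{eta} in the first. The term $\dot\gamma\eta$ contributes nothing.

\smallskip\noindent\emph{Linear terms.} Integration by parts gives
\begin{align*}
\la D\eta,2\psi\eta'+\psi'\eta\ra&=\int4\psi'|\eta''|^2+(2\psi'-3\psi''')|\eta'|^2+\tfrac12(\psi^{(5)}-\psi''')|\eta|^2,\\
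\la D\eta,i\psi\eta\ra&=\Im\int2\psi'\bar\eta'\eta''+(\psi'-\psi''')\bar\eta\eta' .
\end{align*}
Substitute $\psi'=\zeta^2$ and $\eta=w/\zeta$, and let $\theta=\zeta'/\zeta$. After further integration by parts, the right sides become
\[
\int4|w''|^2+(2-4\theta^2+q_1)|w'|^2+q_0|w|^2
\]
and
\[
\Im\int2\bar w'w''+(1-2\theta^2+q_2)\bar ww' .
\]
Here the $q_j$ are polynomials in $\theta$ and its derivatives, and each of their monomials contains a derivative of $\theta$. Thus the $q_j$ and $\theta^2-A^{-2}$ are $O(A^{-1})$ and are supported in $[-1,1]$. Consequently
\[
\la D\eta,\AAA\eta\ra=\int(\xi-\beta)\Lambda(\xi)|\hat w|^2\,d\xi+O(A^{-1}\SSS^2).
\]
Also $\la i\eta',\AAA\eta\ra=-\int(\xi-\beta)|\hat w|^2d\xi=O(\ve^2)$. By \eqref{beta},
\[
(\xi-\beta)(\Lambda(\xi)-c)=(\xi-\beta)^2\big(4\xi^2+4\xi\beta+4\beta^2+2-4A^{-2}\big)\ge(\xi-\beta)^2(1+\xi^2).
\]
Using \eqref{modest} for $\dot X-c$, we conclude that
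\[
\la D\eta+i\dot X\eta',\AAA\eta\ra\ge\NN^2-CA^{-1}\SSS^2 .
\]

\smallskip\noindent\emph{The cubic term.} We have $\la\mathcal F(\eta),\AAA\eta\ra=\frac12\int\zeta^2|\eta|^4\le CB$, where $B=\int e^{2|x|/A}|w|^4$. As in \cite{kmm2}, integrate by parts on each half-line and discard the boundary term at $0$, which has a favorable sign:
\[
B\le2A\int e^{2|x|/A}|w|^3\big||w|'\big|\le CA\|\eta\|_\infty B^{1/2}\NN .
\]
Hence $B\le CA^2\ve^2\NN^2\le CA^{-2}\NN^2$.

\smallskip\noindent\emph{Localized terms.} The remaining part of \eqref{eta} is
\[
\mathcal M-\big(\mathcal F(\phi_p+\eta)-\mathcal F(\phi_p)-\mathcal F(\eta)\big)=O\big(\rho^4(|\eta|+\|\rho\eta\|^2)\big).
\]
Since $|\psi|\le|x|$, its pairing with $\AAA\eta$ is at most $C\|\rho\eta\|\SSS$, by \eqref{loc1}.

\smallskip
Altogether, $\dot I\ge\frac14\SSS^2-C\|\rho\eta\|^2$ for large $A$. Integrate in time.
\end{proof}

\subsection{A smoothing estimate}
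This is where (S2) is used. Let $Y$ be the space of distributions $R=F_0+F_1'$ with $F_0,F_1\in L^1$, normed by the infimum of $\|F_0\|_{L^1}+\|F_1\|_{L^1}$. Note that $Y\subset H^{-2}$.

\begin{lemma}\label{lap}
Let $\lambda\in\R$, let $a,b\in H^2$ have compact support, and suppose that
\[
R:=(D+\alpha-\lambda)a-V(2a+b),\qquad\tilde R:=(D+\alpha+\lambda)b-V(a+2b)
\]
belong to $Y$. Then, with $C$ independent of $\lambda$ and of the supports,
\[
\|\rho a\|+\|\rho b\|\le C\Big(\|R\|_Y+\|\tilde R\|_Y+\Big|\int(a-b)\chi_1\Big|+\Big|\int(a+b)\chi_2\Big|\Big).
\]
\end{lemma}
\begin{proof}
Exchanging $a$ and $b$ if necessary, we may assume $\lambda\ge0$. If the estimate fails, there are $\lambda_n\ge0$ and $(a_n,b_n)$ for which the left side equals $1$ and the bracket on the right tends to $0$.

Since $\alpha<1/4$, we can factor
\[
\xi^4+\xi^2+\alpha-\lambda_n=(\xi^2-k_n^2)(\xi^2+\kappa_n^2),\qquad\kappa_n^2=1+k_n^2\ge\tfrac12,
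\]
with $k_n\in[0,\infty)\cup i(0,\infty)$. Hence
\[
-a_n''-k_n^2a_n=\Psi_n:=\frac{e^{-\kappa_n|x|}}{2\kappa_n}*\big(R_n+V(2a_n+b_n)\big),
\]
and $\Psi_n$ is bounded in $L^1$. Apply Lemma \ref{ode}, and pair the equation for $b_n$ with $b_n$. We get
\[
\|a_n'\|_\infty+|k_n|\|a_n\|_\infty\le C,\qquad\|b_n\|_{H^2}^2+\lambda_n\|b_n\|^2\le C .
\]
By the normalization, $\lambda_n$ is bounded and $|a_n(x)|\le C(1+|x|)$. Along a subsequence, $\lambda_n\to\lambda$, $k_n\to k$, and $(a_n,b_n)\to(a,b)$ locally uniformly. The limit solves \eqref{sys}, with $b\in H^2$ and $\|\rho a\|+\|\rho b\|=1$. Furthermore $\Psi_n$ converges in $L^1$ to the bounded, exponentially decaying function $\Psi=-a''-k^2a$.

We claim that $(a,b)\in\EE$. If $\lambda<\alpha$, the symbol of $D+\alpha-\lambda$ is positive and $a$ is tempered, so $a\in H^4$. If $\lambda>\alpha$, then $k_n$ is real for large $n$, and \eqref{tail} passes to the limit. So $a$ and $a'$ decay exponentially. If $\lambda=\alpha$, then $k=0$, and \eqref{rep} gives in the limit
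\[
a'(x)=\int_x^\infty\Psi=-\int_{-\infty}^x\Psi .
\]
So $a'$ decays exponentially and $a$ is bounded. In the last two cases $a''=-k^2a-\Psi\in L^2$. The claim is proved.

By (S2), $\lambda=0$. By \eqref{sysfg} and (S1), $a+b$ is a multiple of $\phi'$ and $a-b$ is a multiple of $\phi$. But $\int(a+b)\chi_2=\int(a-b)\chi_1=0$, while $\la\phi',\chi_2\ra$ and $\la\phi,\chi_1\ra$ are nonzero. Thus $a=b=0$, a contradiction.
\end{proof}

\begin{lemma}\label{smooth}
If $A$ is large enough, then for all $T\ge1$,
\[
\int_0^T\|\rho\eta\|^2\,dt\le CA\ve^2+CA^{-1}\int_0^T\SSS^2\,dt .
\]
\end{lemma}
\begin{proof}
Let $\sigma(x)=\sigma_0(x/A)$, where $\sigma_0$ is a fixed smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\tau(t)$ be a smooth cutoff equal to $1$ on $[1,T]$ and supported in $[0,T+1]$, with $|\dot\tau|\le2$. For $v=\tau\sigma\eta$ we have
\[
iv_t-\LL v=i\dot\tau\sigma\eta-\tau[D,\sigma]\eta+\tau\sigma(i\eta_t-\LL\eta).
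\]
The commutator is
\[
[D,\sigma]\eta=(4\sigma'\eta'')'+2\sigma''\eta''+(4\sigma'''-2\sigma')\eta'+(\sigma''''-\sigma'')\eta .
\]
By Lemma \ref{mod},
\[
|i\eta_t-\LL\eta|\le C\ve(|\eta|+|\eta'|)+C\rho^4\|\rho\eta\|^2 .
\]
Now use \eqref{loc2} and $\ve A\le A^{-1}$. We find $iv_t-\LL v=F_0+\partial_xF_1$, where $F_0$ and $F_1$ are supported in $|x|\le2A$ and
\begin{equation}\label{force}
\|F_0(t)\|+\|F_1(t)\|\le C\ve|\dot\tau(t)|+CA^{-1}\tau(t)\SSS(t).
\end{equation}
The conditions \eqref{orth} for $j=3,4$ and Lemma \ref{family} give
\begin{equation}\label{almost}
\Big|\int\chi_1\Im v\Big|+\Big|\int\chi_2\Re v\Big|\le C(\ve+A^{-1})\tau\|\rho\eta\| .
\end{equation}

For $\lambda\in\R$ put $a=\int e^{i\lambda t}v\,dt$ and $b=\int e^{i\lambda t}\bar v\,dt$. These functions satisfy the hypotheses of Lemma \ref{lap}. The corresponding $-R$ and $-\tilde R$ are the same transforms of $F_0+\partial_xF_1$ and of its complex conjugate. For functions supported in $|x|\le2A$, the $L^1$ norm is at most $2A^{1/2}$ times the $L^2$ norm. So Lemma \ref{lap}, Plancherel's theorem in $t$, \eqref{force} and \eqref{almost} yield
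\[
\int_\R\|\rho v\|^2\,dt\le CA\ve^2+CA^{-1}\int_0^{T+1}\SSS^2\,dt .
\]
The region $|x|\ge A$ is controlled by \eqref{loc1}. The time intervals $[0,1]$ and $[T,T+1]$ contribute at most $C\ve^2$. The lemma follows.
\end{proof}

\subsection{Asymptotic stability in the energy space}
We can now prove the main result.

\begin{theorem}\label{main}
The following standing waves of \eqref{nls} are asymptotically stable in $H^2$:
\begin{itemize}
\item[(a)] the wave \eqref{solitary}, with $\alpha=4/25$;
\item[(b)] the waves of Proposition \ref{small}, for all $0<\alpha<\alpha_0$.
\end{itemize}
The same is true of every admissible wave. Moreover, for small $\ve$, the decomposition of Lemma \ref{mod} satisfies
\begin{equation}\label{decay}
\int_0^\infty\Big(\|\rho\eta\|_{H^2}^2+|\dot p|+|\dot\gamma-\omega|+|\dot X-c|\Big)dt\le C\ve^2 .
\end{equation}
\end{theorem}
\begin{proof}
The wave in (a) is admissible by Propositions \ref{S1}, \ref{nogap} and \ref{noemb}. The waves in (b) are admissible by Proposition \ref{small}. So let $\phi$ be admissible. Lemmas \ref{virial} and \ref{smooth} give, for all $T\ge1$,
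\[
\int_0^T\SSS^2\,dt\le CA\ve^2+CA^{-1}\int_0^T\SSS^2\,dt,
\]
with $C$ independent of $A$, $\ve$ and $T$. Fix $A$ so large that the last term can be absorbed, and take $\ve\le A^{-2}$. Letting $T\to\infty$ and using \eqref{loc1} and \eqref{modest}, we obtain \eqref{decay}. In particular $p(t)$ converges to some $p_+$ with $|p_+-p_0|\le\ve$.

By \eqref{eta}, $\eta_t$ is bounded in $H^{-2}$, while $\eta$ is bounded in $H^2$. The function $t\mapsto\|\rho\eta(t)\|^2$ is therefore Lipschitz. It is integrable by \eqref{decay}, so it tends to zero. Then \eqref{modest} gives $\dot\gamma\to\omega_+$ and $\dot X\to c_+$. Interpolation with the $H^2$ bound gives $\rho\eta(t)\to0$ in $H^r$ for every $r<2$. Since $\phi_{p(t)}\to\phi_{p_+}$ in $H^2$, properties (ii) and (iii) of Definition \ref{stadef} hold. Property (i), with $C\ve$ in place of $\ve$, follows from \eqref{orth}. As $\ve$ can be taken arbitrarily small, the proof is complete.
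\end{proof}

\begin{thebibliography}{99}

\bibitem{al} J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, \emph{Comm. Partial Differential Equations} 17 (1992), 1--22.

\bibitem{as} R. Asad and G. Simpson, Embedded eigenvalues and the nonlinear Schr\"odinger equation, \emph{J. Math. Phys.} 52 (2011), 033511.

\bibitem{bcdn} D. Bonheure, J.-B. Casteras, E. Moreira dos Santos and R. Nascimento, Orbitally stable standing waves of a mixed dispersion nonlinear Schr\"odinger equation, \emph{SIAM J. Math. Anal.} 50 (2018), 5027--5071.

\bibitem{bmn} H. Borluk, G. M. Muslu and F. Natali, On the orbital stability of solitary waves for the fourth order nonlinear Schr\"odinger equation, arXiv:2405.09268.

\bibitem{bl} T. Boulenger and E. Lenzmann, Blowup for biharmonic NLS, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 503--544.

\bibitem{bp} V. S. Buslaev and G. S. Perelman, Scattering for the nonlinear Schr\"odinger equation: states that are close to a soliton, \emph{St. Petersburg Math. J.} 4 (1993), 1111--1142.

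\bibitem{cgnt} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, \emph{SIAM J. Math. Anal.} 39 (2007), 1070--1111.

\bibitem{cg} C. Collot and P. Germain, Asymptotic stability of solitary waves for one dimensional nonlinear Schr\"odinger equations, arXiv:2306.03668.

\bibitem{cm} S. Cuccagna and M. Maeda, The asymptotic stability on the line of ground states of the pure power NLS with $0<|p-3|\ll1$, \emph{J. Funct. Anal.} 288 (2025).

\bibitem{cp} S. Cuccagna and D. E. Pelinovsky, The asymptotic stability of solitons in the cubic NLS equation on the line, \emph{Appl. Anal.} 93 (2014), 791--822.

\bibitem{fip} G. Fibich, B. Ilan and G. Papanicolaou, Self-focusing with fourth-order dispersion, \emph{SIAM J. Appl. Math.} 62 (2002), 1437--1462.

\bibitem{fh} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, \emph{Comm. Math. Phys.} 87 (1982), 429--447.

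\bibitem{gss} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry II, \emph{J. Funct. Anal.} 94 (1990), 308--348.

\bibitem{kar} V. I. Karpman, Stabilization of soliton instabilities by higher-order dispersion: fourth-order nonlinear Schr\"odinger-type equations, \emph{Phys. Rev. E} 53 (1996), R1336--R1339.

\bibitem{ks} V. I. Karpman and A. G. Shagalov, Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion, \emph{Phys. D} 144 (2000), 194--210.

\bibitem{kaup} D. J. Kaup, Perturbation theory for solitons in optical fibers, \emph{Phys. Rev. A} 42 (1990), 5689--5694.

\bibitem{kr} C. Klein and S. Roudenko, Ground states to bi-harmonic nonlinear Schr\"odinger equations with competing dispersion, arXiv:2609.13783.

\bibitem{kmm1} M. Kowalczyk, Y. Martel and C. Mu\~noz, Kink dynamics in the $\phi^4$ model: asymptotic stability for odd perturbations in the energy space, \emph{J. Amer. Math. Soc.} 30 (2017), 769--798.

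\bibitem{kmm2} M. Kowalczyk, Y. Martel and C. Mu\~noz, Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes, \emph{J. Eur. Math. Soc.} 24 (2022), 2133--2167.

\bibitem{ll} Y. Li and J. L\"uhrmann, Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation under even perturbations, arXiv:2408.15427.

\bibitem{ma1} Y. Martel, Asymptotic stability of solitary waves for the 1D cubic-quintic Schr\"odinger equation with no internal mode, \emph{Probab. Math. Phys.} 3 (2022), 839--867.

\bibitem{ma2} Y. Martel, Asymptotic stability of small standing solitary waves of the one-dimensional cubic-quintic Schr\"odinger equation, \emph{Invent. Math.} 237 (2024), 1253--1328.

\bibitem{np} F. Natali and A. Pastor, The fourth-order dispersive nonlinear Schr\"odinger equation: orbital stability of a standing wave, \emph{SIAM J. Appl. Dyn. Syst.} 14 (2015), 1326--1347.

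\bibitem{pac} R. Parker and A. Aceves, Multi-pulse solitary waves in a fourth-order nonlinear Schr\"odinger equation, \emph{Phys. D} 422 (2021), 132890.

\bibitem{pa} B. Pausader, Global well-posedness for energy critical fourth-order Schr\"odinger equations in the radial case, \emph{Dyn. Partial Differ. Equ.} 4 (2007), 197--225.

\bibitem{pka} D. E. Pelinovsky, Y. S. Kivshar and V. V. Afanasjev, Internal modes of envelope solitons, \emph{Phys. D} 116 (1998), 121--142.

\bibitem{sw} A. Soffer and M. I. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, \emph{Comm. Math. Phys.} 133 (1990), 119--146.

\bibitem{tam} K. K. K. Tam, T. J. Alexander, A. Blanco-Redondo and C. M. de Sterke, Stationary and dynamical properties of pure-quartic solitons, \emph{Opt. Lett.} 44 (2019), 3306--3309.

\end{thebibliography}

\end{document}
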